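\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Matching Lemma\\ for Ensemble Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{distributed matching lemma} for Ensemble Rejection Sampling (ERS), the main result of Phan and Khisti (2025). We give a self-contained proof of about one page. It covers every batch size $N\ge2$, allows side information, and yields coefficients no larger than the original ones. The proof rests on one inequality, which extends to two parties the cancellation that makes ERS exact for one. No earlier matching lemma is used. The same inequality shows that, for $N>2\omega$, ERS attains at least $(1-2\omega/N)^2$ times the \emph{exact} Poisson matching probability, where $\omega$ bounds the density ratios. This second bound needs no moment assumption and applies to Gaussian examples in which the original bound is zero. Finally, we give a short proof of the ERS coding bound for \emph{channel simulation}, with smaller constants.
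\end{abstract}

\section{Introduction}

Distributed matching asks two parties to select the same sample from a shared random list when each knows only its own target distribution, $P^A_Y$ or $P^B_Y$. A lower bound on their chance of success translates into an error bound for one-shot compression with side information. The benchmark is the Poisson Matching Lemma (PML) \cite{LA}: given that the first party selects $y$, the second agrees with probability at least $(1+P^A_Y(y)/P^B_Y(y))^{-1}$.

Phan and Khisti \cite{PK} proved that ERS \cite{DDR}, an exact sampler that examines $N$ proposals at a time, meets this benchmark up to terms of order $1/N$. In each batch, ERS picks a candidate by an exponential race and then submits it to an acceptance test. Their proof conditions on these decisions one after another and controls the second party's race with the conditional importance matching lemma (IML) \cite{PKL}. This leaves a product of three factors involving random normalizing sums, which they expand and estimate term by term.

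This work avoids that product. For one party, ERS is exact because the total weight of the batch cancels between the race and the test. We observe that both parties' total weights can be cancelled at once, at the price of an inequality. The matching lemma follows by averaging it.

Our contributions are the following:
\begin{enumerate}
\item We give a short proof of the ERS matching lemma at full strength (Proposition~\ref{prop:main}). The whole argument is in Appendices~\ref{app:prelim} and~\ref{app:main}.
\item From the same inequality we derive a bound that needs no moment assumption, with or without communication of the batch index (Proposition~\ref{prop:free}).
\item We shorten the analysis of the ERS coding scheme of \cite{PK} and improve its constants (Proposition~\ref{prop:code}).
\end{enumerate}

\section{Related Work}

\emph{Distributed Matching.} The closest work is \cite{PK}, which contains the only earlier proof of the ERS matching lemma that we know. We keep three of its ideas: counting only matches in the first batch, applying Jensen's inequality to a reciprocal, and bounding the reciprocal of an average by the average of reciprocals. In place of the IML we use the exact probability that two exponential races have a given common winner. This one-line formula is well known \cite{MJ,AS,DMS}, and its Poisson version underlies the PML \cite{LA}. Corenflos and S\"arkk\"a \cite{CS} also couple two ensemble rejection samplers, but they draw the candidates from a maximal coupling, which requires both targets to be known in one place.

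\emph{Channel Simulation.} ERS and its exactness are due to Deligiannidis, Doucet and Rubenthaler \cite{DDR}. The code we analyze is that of \cite{PK}, which builds on the rank coding of \cite{PKL} and the entropy bound of \cite{LE}. For standard rejection sampling ($N=1$), Hill et al.\ \cite{HALF} obtain a sharper rate with a different code.

\section{Problem Setup}

We follow the setup of \cite{PK}. Alphabets are Polish spaces, all functions are jointly measurable, and logarithms are in base $2$. Statements about conditional probabilities hold almost surely.

\subsection{Distributed Matching}\label{sec:dm}
Two parties share randomness $W$, independent of a source $X\sim P_X$.
\begin{enumerate}
\item Party $A$ sees $X=x$ and selects $Y_A$ from $W$ with target $P^A_Y=P_{Y|X}(\cdot|x)$.
\item Side information $Z$ is drawn from $P_{Z|X,Y}(\cdot|x,Y_A)$, so that $Z-(X,Y_A)-W$ is a Markov chain.
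\item Party $B$ sees $Z=z$ and selects $Y_B$ from $W$ with target $P^B_Y=\tilde P_{Y|Z}(\cdot|z)$, where the kernel $\tilde P_{Y|Z}$ need not be the true posterior.
\end{enumerate}
Taking $X$ and $Z$ constant gives matching without communication.

\subsection{Channel Simulation}
Here party $A$ selects $Y_A\sim P_{Y|X}(\cdot|x)$ and sends a prefix-free message from which party $B$, knowing $W$, recovers $Y_A$. The coding cost $R$ is the expected length of the message.

\subsection{Bounding Condition}
Let $Q_Y$ be the proposal distribution. We assume that the \emph{weights} satisfy
\[
a=\frac{dP^A_Y}{dQ_Y}\le\omega_A,\qquad b=\frac{dP^B_Y}{dQ_Y}\le\omega_B,\qquad \omega_A,\omega_B\le\omega .
\]
The pair $(a,\omega_A)$ depends on $x$, the pair $(b,\omega_B)$ depends on $z$, and $\omega$ is a constant. Both weights have mean $1$ under $Q_Y$, so $\omega\ge1$. We write
\[
d_A=\int\frac{dQ_Y}{a},\qquad d_B=\int\frac{dQ_Y}{b}
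\]
for their inverse moments, which may be infinite. In \cite{PK} these are denoted $d_2(Q_Y\|P^A_Y)$ and $d_2(Q_Y\|P^B_Y)$.

\section{Ensemble Rejection Sampling}

\subsection{Background}

\textbf{Common Randomness.} $W$ is an i.i.d.\ sequence of batches. A batch consists of independent variables $Y_1,\dots,Y_N\sim Q_Y$, $S_1,\dots,S_N\sim\mathrm{Exp}(1)$ and $U\sim\mathcal U(0,1)$.

\smallskip\noindent
\textbf{Sample Selection.} In each batch, party $A$ takes the candidate $J=\arg\min_j S_j/a(Y_j)$ and accepts it if
\begin{equation}\label{eq:test}
U\le\frac{\sum_{j}a(Y_j)}{\omega_A+\sum_{j\ne J}a(Y_j)}.
\end{equation}
A batch whose weights all vanish is rejected. The output $Y_A$ is the first accepted candidate. If it is proposal $K_2$ of batch $K_1$, its global index is $K_A=(K_1-1)N+K_2$. Party $B$ obtains $Y_B$ and $K_B$ in the same way from $(b,\omega_B)$.

\subsection{Distributed Matching Probabilities}

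Let $r=a(y)/b(y)=P^A_Y(y)/P^B_Y(y)$. When $b(y)=0$, the lower bounds below are read as $0$.

\begin{proposition}[ERS matching lemma]\label{prop:main}
For every $N\ge2$,
\begin{equation}\label{eq:main}
\Pr(Y_A=Y_B\mid Y_A=y,X=x,Z=z)\ \ge\ \Big(1+\mu(d_B)+r\,\big(1+\mu(d_A)\big)\Big)^{-1},
\end{equation}
where
\[
\mu(d)=\frac1N\Big[\omega+\omega d+\frac{\omega^2}{N-1}\,d\Big].
\]
Proof: See Appendix~\ref{app:main}.
\end{proposition}

\begin{remark}
Proposition 5.4 of \cite{PK}, with the coefficients given in its Appendix F.5, is the same statement with the middle term $\omega d$ replaced by $2\omega d$ for $N>2$ and by $\omega^2d$ for $N=2$. Since $\omega\ge1$, Proposition~\ref{prop:main} implies it in every case.
\end{remark}

\noindent\textbf{Our Approach.} Fix the proposals of the first batch. Let $\pi$ be the probability that both parties return the first proposal, and let $h$ be the odds against that proposal winning both races. Let $s$ and $t$ be the total weights of the \emph{other} proposals for $A$ and $B$. We show that
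\begin{equation}\label{eq:key}
h\,\pi\ \ge\ \gamma:=\min\Big\{\frac{s}{\omega+s},\ \frac{t}{\omega+t}\Big\}.
\end{equation}
The right side does not involve the first proposal, and given that proposal, $h$ is a sum of i.i.d.\ terms. Both are therefore easy to average.

Inequality \eqref{eq:key} takes the place of the conditional IML, the product bound for the two acceptance tests, and the eight-term expansion in \cite[Appendix F]{PK}. Because $\pi$ is a joint probability, the Markov condition is used once, and the cases with and without communication share one proof. A single double sum replaces the two inverse-moment lemmas and the separate treatment of $N=2$.

\smallskip\noindent
\textbf{Removing the Moment Assumption.} The bound \eqref{eq:main} is zero unless $d_A$ and $d_B$ are finite. Averaging \eqref{eq:key} in another way avoids this restriction. Define
\[
\Gamma^*=\Big(\int\max\{a,\,rb\}\,dQ_Y\Big)^{-1}\ \ge\ \frac1{1+r}.
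\]
This is the exact conditional probability that the two parties select the same point in the Poisson scheme \cite{LA}, although our proof does not use that fact. We also consider the variant of \cite{PK} with \emph{batch index communication}, in which $B$ is told which batch $A$ accepted and returns its own candidate from that batch without a test.

\begin{proposition}\label{prop:free}
For $N>2\omega$,
\[
\Pr(Y_A=Y_B\mid Y_A=y,X=x,Z=z)\ \ge\ (1-2\omega/N)^2\,\Gamma^*.
\]
With batch index communication and $N>\omega$, the same probability is at least $(1-\omega/N)^2\,\Gamma^*$, even if $b$ is unbounded.

Proof: See Appendix~\ref{app:free}.
\end{proposition}

\begin{remark}
For a Gaussian proposal and a Gaussian target, the inverse moment is infinite whenever the target has at most half the variance of the proposal. This is the case in the Gaussian experiments of \cite{PK}. For example, its Figure 4 uses $Q_Y=\mathcal N(0,100)$ and targets $\mathcal N(\pm0.5,0.7)$. There \eqref{eq:main} is zero for every $N$, while the bounds of Proposition~\ref{prop:free} tend to the Poisson value.
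\end{remark}

\subsection{Channel Simulation with ERS}

\textbf{Encoding Scheme.} We recall the scheme of \cite{PK}. Take $Q_Y=P_Y$ and $\Delta=N/(N-1+\omega)$. Let $\Delta_A$ be the probability that a batch passes \eqref{eq:test}; Appendix~\ref{app:code} checks that $\Delta_A\ge\Delta$. The threshold in \eqref{eq:test} is multiplied by $\Delta/\Delta_A$, so that a batch is accepted with probability $\Delta$ for every $x$. The batches are split into consecutive groups of size $m=\lfloor1/\Delta\rfloor$. The encoder sends the group index $L=\lceil K_1/m\rceil$, the rank $\hat K_1$ of the accepted $U$ within its group, and the rank $\hat K_2$ of the selected $S$ within its batch. Ranks are in increasing order.

\begin{proposition}\label{prop:code}
For every $N\ge1$,
\begin{equation}\label{eq:ranks}
\E[\log\hat K_1+\log\hat K_2\mid X=x]\le D_{KL}\big(P_{Y|X}(\cdot|x)\,\|\,P_Y\big)+\log20,
\end{equation}
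and $(L,\hat K_1,\hat K_2)$ can be encoded at cost $R\le I(X;Y)+2\log(I(X;Y)+7)+9$.

Proof: See Appendix~\ref{app:code}.
\end{proposition}

\noindent For comparison, Proposition 5.2 of \cite{PK} gives $R\le I(X;Y)+2\log(I(X;Y)+8)+12$.

\section{Conclusion}
The ERS matching lemma reduces to the pointwise inequality \eqref{eq:key}. Averaging it with Jensen's inequality recovers the bound of Phan and Khisti. Averaging it with the Cauchy--Schwarz inequality removes their moment assumption for $N>2\omega$ and compares ERS directly with the Poisson scheme. We have not tried to optimize the constants.

\appendix

\section{ERS Matching Lemmas}

\subsection{Preliminaries}\label{app:prelim}
Fix the weight functions $a$ and $b$. For the proposals of the first batch, write
\[
a_j=a(Y_j),\qquad b_j=b(Y_j),\qquad s=\sum_{j=2}^Na_j,\qquad t=\sum_{j=2}^Nb_j .
\]
For constants $c_j\ge0$, conditioning on $S_1$ gives the race formula
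\begin{equation}\label{eq:race}
\Pr(S_j>c_jS_1\text{ for all }j\ge2)=\E\big[e^{-S_1\sum_{j\ge2}c_j}\big]=\frac1{1+\sum_{j\ge2}c_j}.
\end{equation}
Taking $c_j=a_j/a_1$ and applying the test \eqref{eq:test}, we get
\begin{equation}\label{eq:single}
\Pr(K_A=1\mid Y_{1:N})=\frac{a_1}{a_1+s}\cdot\frac{a_1+s}{\omega_A+s}=\frac{a_1}{\omega_A+s},
\end{equation}
and the last expression is also correct when $a_1=0$. Now $s$ is independent of $Y_1$, and the $N$ positions are symmetric. Hence a batch is accepted with its candidate in a given set $F$ with probability $\Delta_AP^A_Y(F)$, where
\begin{equation}\label{eq:delta}
\Delta_A=\E\Big[\frac N{\omega_A+s}\Big]\in(0,1]
\end{equation}
is the acceptance probability. The batches are i.i.d., so $Y_A\sim P^A_Y$, as shown in \cite{DDR}.

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

\textbf{Step 1: Reduction to one proposal.} For fixed $x$, $z$ and $Y_{1:N}$, let $\pi$ be the probability over $(S_{1:N},U)$ that the samplers with weights $a$ and $b$ both return index $1$. Let $\E[\pi]$ be its average with $Y_1=y$ fixed and $Y_2,\dots,Y_N$ i.i.d.\ from $Q_Y$. All expectations below are of this kind.

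We take densities with respect to $P_X(dx)\,Q_Y(dy)\,P_{Z|X,Y}(dz|x,y)$. By exactness, the law of $(X,Y_A,Z)$ has density $a(y)$. On the event $\{K_A=1\}$ we have $Y_A=Y_1$, so by the Markov condition the law of $Z$ given $(X,W)$ is $P_{Z|X,Y}(\cdot|X,Y_1)$ there. Thus the law of $(X,Y_A,Z)$ restricted to $\{K_A=K_B=1\}$ has density $\E[\pi]$. The same holds for each of the $N$ positions in the first batch. Dividing the densities gives
\begin{equation}\label{eq:reduce}
p:=\Pr(Y_A=Y_B\mid Y_A=y,X=x,Z=z)\ \ge\ \frac{N\,\E[\pi]}{a_1}.
\end{equation}
Here $a_1=a(y)>0$ almost surely. We may also assume $b_1=b(y)>0$, since otherwise there is nothing to prove.

\smallskip\noindent
\textbf{Step 2: The cancellation.} Index $1$ wins both races exactly when $S_j>S_1\max\{a_j/a_1,b_j/b_1\}$ for all $j\ge2$. It then passes both tests exactly when $U$ is at most the smaller threshold. By \eqref{eq:race},
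\begin{equation}\label{eq:pi}
\pi=\frac1{1+h}\min\Big\{\frac{a_1+s}{\omega_A+s},\ \frac{b_1+t}{\omega_B+t}\Big\},
\qquad h=\sum_{j=2}^N\max\Big\{\frac{a_j}{a_1},\frac{b_j}{b_1}\Big\}.
\end{equation}
Since $h\ge s/a_1$ and $h\ge t/b_1$, we have
\[
\frac h{1+h}\ge\frac s{a_1+s}\qquad\text{and}\qquad\frac h{1+h}\ge\frac t{b_1+t}.
\]
Multiply \eqref{eq:pi} by $h$ and apply each of these bounds to the corresponding entry of the minimum. The total weights $a_1+s$ and $b_1+t$ cancel. As $\omega_A,\omega_B\le\omega$, this proves $h\pi\ge\gamma$, which is \eqref{eq:key}.

\smallskip\noindent
\textbf{Step 3: Averaging.} We may assume $d_A,d_B<\infty$, since otherwise the right side of \eqref{eq:main} is zero. Then $s,t>0$ almost surely. Using $h\le s/a_1+t/b_1$,
\[
\frac{a_1}\pi\le\frac{a_1h}\gamma\le(s+rt)\Big(1+\frac\omega s+\frac\omega t\Big)
=\Big(s+\omega+\omega\,\frac st\Big)+r\Big(t+\omega+\omega\,\frac ts\Big).
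\]
We have $\E[s]=N-1$. The inequality between the harmonic and arithmetic means gives $1/t\le(N-1)^{-2}\sum_{j\ge2}1/b_j$, so
\[
\E\Big[\frac st\Big]\le\frac1{(N-1)^2}\sum_{i,j=2}^N\E\Big[\frac{a_i}{b_j}\Big]\le d_B+\frac{\omega\,d_B}{N-1}.
\]
Indeed, a term with $i\ne j$ equals $d_B$ by independence, and a term with $i=j$ is at most $\omega d_B$. The same bounds hold with the parties exchanged. By \eqref{eq:reduce} and Jensen's inequality,
\[
\frac1p\le\frac{a_1}{N\,\E[\pi]}\le\frac1N\,\E\Big[\frac{a_1}\pi\Big]\le1+\mu(d_B)+r\big(1+\mu(d_A)\big).
\]
This is \eqref{eq:main}. \qed

\subsection{Proof of Proposition~\ref{prop:free}}\label{app:free}
Steps 1 and 2 above use no moment assumption. By the Cauchy--Schwarz inequality, \eqref{eq:key} and $0\le\gamma\le1$,
\[
\E[h]\,\E[\pi]\ge\big(\E\sqrt{h\pi}\big)^2\ge(\E[\gamma])^2 .
\]
The definition of $h$ gives $a_1\E[h]=(N-1)/\Gamma^*$, so \eqref{eq:reduce} yields $p\ge(\E[\gamma])^2\,\Gamma^*$. Applying \eqref{eq:delta} to each party,
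\[
\E[1-\gamma]\le\E\Big[\frac\omega{\omega_A+s}\Big]+\E\Big[\frac\omega{\omega_B+t}\Big]\le\frac{2\omega}N,
\]
which proves the first claim.

With batch index communication, $K_A=K_B=1$ exactly when index $1$ wins both races in the first batch and passes the test of $A$. The second entry of the minimum therefore disappears from \eqref{eq:pi} and from $\gamma$. The same argument applies with $\E[1-\gamma]\le\omega/N$, and it uses no bound on $b$. \qed

\section{ERS Coding Cost: Proof of Proposition~\ref{prop:code}}\label{app:code}

Fix $x$, and let $\E_Q$ denote expectation over i.i.d.\ proposals. Jensen's inequality in \eqref{eq:delta} gives
\begin{equation}\label{eq:jensen}
N/\Delta_A\le N-1+\omega_A,
\end{equation}
and in particular $\Delta_A\ge\Delta$. By symmetry we may condition on $K_2=1$. We now use the notation $Y_{1:N}$, $a_j$, $s$ for the accepted batch. By \eqref{eq:single}, its proposals have density $a_1\rho$ with respect to $Q_Y^{\otimes N}$, where $\rho=N/(\Delta_A(\omega_A+s))$. Factor this density as
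\[
a_1\rho=V_1V_2,\qquad V_1=\frac{\rho\,(a_1+s)}N,\qquad V_2=\frac{Na_1}{a_1+s},
\]
with $V_2=0$ if $a_1=0$. The scaled acceptance threshold equals $\Delta V_1$.

\smallskip\noindent
\textbf{Step 1: The ranks.} We first rederive the two rank estimates of \cite{PK,PKL}. Condition on $K_1$ and on the whole accepted batch, whose uniform variable is some $u\le\Delta V_1$. Each other batch in the group is either unconditioned or conditioned on rejection, so its uniform variable is below $u$ with probability at most $u/(1-\Delta)$. There are $m-1\le(1-\Delta)/\Delta$ such batches, and none if $\Delta=1$. Hence $\hat K_1$ has conditional mean at most $1+V_1$.

Next condition only on $Y_{1:N}$ and $K_2=1$. Acceptance then depends on $U$ alone. Given $S_1$, each other $S_j$ is an exponential variable conditioned to exceed $S_1a_j/a_1$, so it is below $S_1$ with probability at most $1-e^{-S_1}\le S_1$. The density of $S_1$ at $v$ is proportional to $e^{-v(1+s/a_1)}$, so its mean is $a_1/(a_1+s)$. Hence $\hat K_2$ has conditional mean at most $1+V_2$. Since $\hat K_2$ is a function of the accepted batch,
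\[
\E[\hat K_1\hat K_2\mid Y_{1:N}]\le(1+V_1)(1+V_2).
\]

\noindent
\textbf{Step 2: Change of measure.} We have $\E_Q[V_1V_2]=1$, and $\E_Q[V_2]\le1$ by symmetry. Under $\E_Q$, the variables $\rho$ and $a_1$ are independent with mean $1$, so \eqref{eq:jensen} gives
\[
N\,\E_Q[V_1]=\E_Q[\rho\,(\omega_A+s)]+1-\omega_A=N/\Delta_A+1-\omega_A\le N.
\]
Therefore $\E[\hat K_1\hat K_2/(a_1\rho)]\le\E_Q[(1+V_1)(1+V_2)]\le4$. By Jensen's inequality and $\E[\rho]=\E_Q[\rho^2]$,
\[
\E[\log(\hat K_1\hat K_2)]\le\log4+\E[\log a_1]+\E[\log\rho]\le D_{KL}(P^A_Y\|Q_Y)+\log\big(4\,\E_Q[\rho^2]\big).
\]

\noindent
\textbf{Step 3: The second moment.} Add one more proposal $Y_0$, with weight $a_0$ and its own exponential variable, to an unconditioned batch. If $a_0a_1>0$, then index $0$ finishes first and index $1$ second in the race with probability
\[
\frac{a_0}{a_0+a_1+s}\cdot\frac{a_1}{a_1+s}\ \ge\ \frac{a_0a_1}{2(\omega_A+s)^2}.
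\]
By symmetry among the $N(N+1)$ ordered pairs, this event has overall probability at most $1/(N(N+1))$. Since $a_0,a_1,s$ are independent, $\E_Q[N^2/(\omega_A+s)^2]\le2$. Also $\rho\le1+N/(\omega_A+s)$ by \eqref{eq:jensen}. Hence $\E_Q[\rho^2]\le1+2\Delta_A+2\le5$, which proves \eqref{eq:ranks}.

\smallskip\noindent
\textbf{Step 4: The code.} Since $\Delta>1/(m+1)$, a whole group is rejected with probability $(1-\Delta)^m\le(1+1/m)^{-m}\le1/2$. Sending $L$ in unary thus costs $\E[L]\le2$ bits.

For the ranks we use the following bound from \cite{LE}: a positive integer random variable $T$ with $\E[\log T]=c<\infty$ has entropy at most $c+\log(c+1)+1$. It therefore has a prefix-free code of mean length at most $c+\log(c+1)+2$. Put $c_i=\E[\log\hat K_i]$, now averaged over $X$ as well. By \eqref{eq:ranks}, $c_1+c_2\le I(X;Y)+5$. Concavity of the logarithm gives
\[
R\le2+(c_1+c_2)+2\log\frac{c_1+c_2+2}2+4\le I(X;Y)+2\log(I(X;Y)+7)+9,
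\]
as claimed. \qed

\end{document}
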